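\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{DEF}{Definition}
\newtheorem{THEO}{Theorem}
\newtheorem{LEMMA}{Lemma}
\newtheorem{CORO}{Corollary}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\Hm{{\mathbb H}}
\def\Pb{{\mathbb P}}
\def\dist{{\rm dist}}
\def\Cr{{\rm Cr}}
\def\proof{\noindent{\sc Proof. }}
\def\qedlem{\hfill$\square$\medskip}

\begin{document}

\centerline{\Large Scaling ratios of Siegel disks and Brownian loops.}
\vskip .7cm

For a quadratic irrational $\theta$ of period $s$, the Siegel disk of $e^{2i\pi\theta}z+z^2$ is self-similar at the critical point, with some ratio $\lambda$. Buff and Henriksen showed that $\alpha<|\lambda|<1$, where $\alpha$ is the corresponding ratio for the rotation. We prove that
$$\alpha^{(3-\sqrt3)/2}\leq|\lambda|<0.9962^{\,s}.$$
For the golden mean the lower bound is $0.737$, and the numerical value of $|\lambda|$ is $0.742$. The lower bound comes from a distortion estimate valid for every quadratic Siegel disk with a fixed center. The method is to count Brownian loops.
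\vskip .7cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\begin{DEF}
For an irrational number $\theta=[a_1,a_2,\ldots]$ with convergents $p_n/q_n$, we write
$$P_\theta(z)=e^{2i\pi\theta}z+z^2,\qquad \omega_\theta=-e^{2i\pi\theta}/2,\qquad \ell_n=|q_n\theta-p_n|.$$
When $P_\theta$ is linearizable at $0$, we call $D$ its Siegel disk and $\phi:D\to\D$ a conformal isomorphism fixing $0$.
\end{DEF}

If the $a_i$ are bounded, then $D$ is a quasi-disk and the critical point $\omega_\theta$ lies on its boundary. This is due to Douady, Ghys, Herman and \'Swi\c{a}tek \cite{d,h,sw}.

Suppose now that $\theta$ is a quadratic irrational, with $a_{n+s}=a_n$ for $n\geq N$. Then $\ell_{n+s}=\alpha\ell_n$ for large $n$, where
$$\alpha=\theta_{N+1}\cdots\theta_{N+s},\qquad \theta_i=[a_i,a_{i+1},\ldots].$$
McMullen \cite[Theorem 7.1]{mcm} proved that $D$ is asymptotically self-similar at $\omega_\theta$, as had been observed in \cite{mn}. The scaling ratio $\lambda\in\D^*$ satisfies
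\begin{equation}\label{ratio}
|\lambda|=\lim_{n\to\infty}\frac{|P_\theta^{q_{n+s}}(\omega_\theta)-\omega_\theta|}{|P_\theta^{q_n}(\omega_\theta)-\omega_\theta|}.
\end{equation}

In 1999, Buff and Henriksen \cite{bh} obtained the inequality $\alpha<|\lambda|<1$. They asked whether $\delta_1^s<|\lambda|<\delta_2^s$ for some absolute constants $0<\delta_1<\delta_2<1$. Gaidashev \cite{g} later proved that $\alpha^\gamma\leq|\lambda|\leq C\delta^s$, where $\gamma<1$, $\delta<1$ and $C$ depend on $\max a_i$. More recently, Dudko and Lyubich \cite{dl} established a priori bounds which are uniform in $\theta$ but not explicit; see also \cite{dli,dll}.

Our main result gives one explicit exponent for all $\theta$. Throughout the paper,
$$\kappa=\frac{3-\sqrt3}{2}=0.63397\ldots$$

\begin{THEO}\label{main}
For every quadratic irrational $\theta$, we have $|\lambda|\geq\alpha^\kappa$.
\end{THEO}

For the golden mean, this raises the lower bound $0.618$ of \cite{bh} to $0.737$. Computations give $|\lambda|\approx0.7419\approx\alpha^{0.6203}$ (see \cite{mn,lp}), so they indicate that the theorem fails with $0.62$ in place of $\kappa$.

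Theorem \ref{main} follows from an estimate which needs neither self-similarity nor any arithmetic condition.

\begin{THEO}\label{general}
There is an absolute constant $c>0$ such that, whenever $P_\theta$ has a Siegel disk at $0$,
$$|z-\omega_\theta|\geq c\,(1-|\phi(z)|)^\kappa\qquad\mbox{for all }z\in D.$$
\end{THEO}

Buff and Henriksen also showed that the golden mean Siegel disk contains a triangle with a vertex at $\omega_\theta$. Numerically, its boundary oscillates near $\omega_\theta$ between two sectors, of about $107^\circ$ and $120^\circ$ (see \cite{mn,g}). We obtain a bound on such triangles for all $\theta$.

\begin{CORO}\label{triangle}
If $D$ contains an open triangle with a vertex at $\omega_\theta$, then the angle at this vertex is at most $\kappa\pi$, which is less than $114.2^\circ$.
\end{CORO}

Our last result answers Questions 4, 5 and 6 of \cite{bh} positively.

\begin{THEO}\label{period}
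There is an absolute constant $\delta_1>0$ such that for every quadratic irrational $\theta$ of period $s$,
$$\delta_1^s<|\lambda|\leq\left(\frac34\right)^{s/(24\pi)}<0.9962^{\,s}.$$
\end{THEO}

The new point in Theorem \ref{period} is the explicit upper bound, whose proof is independent of \cite{dl}. The lower bound is a consequence of \cite{dl}, in the spirit of the real a priori bounds of \cite{dli}. We include a deduction of it for completeness.

Here is the idea. The inequality $\alpha<|\lambda|$ rests on the fact that $D$ is disjoint from its symmetric image about $\omega_\theta$. We measure how close these two disks are by the mass of the Brownian loops meeting both. The invariance of $D$ forces this mass to be at most $1/2$ per unit of $\log|z-\omega_\theta|$. For two opposite sectors of opening $b\pi$, the mass per unit is
$$\frac16\left(1+\frac1{1-b}-\frac1{2-b}\right),$$
which equals $1/2$ when $b=\kappa$. A symmetrization argument lets us compare $D$ with a sector. The use of loops was suggested by Wang's formula \cite{wa} for the change of the Loewner energy of a curve under a conformal map.

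\section{Brownian loops.}

We translate the critical point to $0$. The polynomial becomes
$$f(z)=z^2+v,\qquad v=\rho/2-\rho^2/4,\qquad \rho=e^{2i\pi\theta}.$$
We still call $D$ the Siegel disk. Its center is now $z_*=\rho/2$. Let $h:\D\to D$ be a conformal isomorphism with $h(0)=z_*$, so that $f(h(w))=h(\rho w)$. Since $f$ is univalent on $D$, the disks $D$ and $-D$ are disjoint. For $0<r<1$, set
$$K_r=h(r\overline\D),\qquad d(r)=\dist(0,K_r).$$
We write $B(z,R)$ for open Euclidean disks and $\T=\R/2\pi\Z$. Until the end of the proof of Theorem \ref{general}, the letter $C$ stands for absolute constants.

Let $\Pb_z^t$ be the law of the planar Brownian bridge from $z$ to $z$ of duration $t$. The Brownian loop measure of Lawler and Werner \cite{lw} is
$$\mu=\int_0^\infty\!\!\int_\C \Pb_z^t\;dA(z)\,\frac{dt}{2\pi t^2}.$$
Almost every loop avoids a given point. The loops which are rooted in a bounded set and have diameter at least $\varepsilon>0$ have finite mass.

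The same construction can be made with any conformal metric on a Riemann surface. Once roots and parametrizations are forgotten, the resulting measure does not depend on the metric, and the measure of a subdomain is obtained by restriction (see \cite{lw,we,wx}). We apply this to the metric $|dz|/|z|$ on $\C^*$. The part of $\mu$ carried by the loops with winding number $k$ around $0$ is then the image of
\begin{equation}\label{cyl}
e^{-2\pi^2k^2/t}\;dx\,dy\;\Pb_0^t\,\frac{dt}{2\pi t^2},\qquad x\in\R,\quad y\in\T,
\end{equation}
under the map which sends $x$, $y$ and the bridge $\xi+i\eta$ to the loop
$$u\mapsto\exp\bigl(x+\xi(u)+i(y+\eta(u)+2\pi ku/t)\bigr).$$
The following facts are well known.

\begin{LEMMA}\label{winding}
Among the loops $\gamma$ for which $\max\log|\gamma|$ lies in a given interval of length $L$, those with non-zero winding number around $0$ have mass $L/6$, and those with odd winding number have mass $L/8$. The image of $\mu$ under $z\mapsto z^2$ is twice its restriction to the loops with even winding number.
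\end{LEMMA}

\proof By (\ref{cyl}), the winding number $k\neq0$ contributes
$$L\int_0^\infty e^{-2\pi^2k^2/t}\,\frac{dt}{t^2}=\frac{L}{2\pi^2k^2},$$
and we sum over $k$. Squaring replaces $(k,x,y,t)$ by $(2k,2x,2y,4t)$ and the bridge by its Brownian rescaling. This locally preserves (\ref{cyl}), and $y\mapsto2y$ covers $\T$ twice. \qedlem

Let $m(r)$ be the mass of the loops contained in $B(0,2)$ which meet both $K_r$ and $-K_r$. The dynamics enters the proof of Theorem \ref{general} through the next lemma.

\begin{LEMMA}\label{key}
We have $\displaystyle m(r)\leq\frac12\log\frac{2}{d(r)}$.
\end{LEMMA}

\proof Note that $f^{-1}(B(v,4))=B(0,2)\subset B(v,4)$. Let $\cal A$ be the set of loops in $B(v,4)$ which meet $K_r$ and are not contained in $D$. Their diameters are bounded from below, so $\mu({\cal A})<\infty$. Split $\cal A$ into ${\cal A}_{\rm even}$ and ${\cal A}_{\rm odd}$ according to the winding number around $v$. Let ${\cal B}\subset{\cal A}$ consist of the loops contained in $B(0,2)$.

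We have $f^{-1}(K_r)=K_r\sqcup(-K_r)$ and $f^{-1}(D)=D\sqcup(-D)$. Hence $f\circ\gamma\in{\cal A}$ if and only if $\gamma\in{\cal B}\cup(-{\cal B})$. Moreover ${\cal B}\cap(-{\cal B})$ is exactly the set of loops counted by $m(r)$. Lemma \ref{winding} gives
$$2\mu({\cal B})-m(r)=2\mu({\cal A}_{\rm even}).$$
Since $\mu({\cal B})\leq\mu({\cal A})$, we obtain $m(r)\leq2\mu({\cal A}_{\rm odd})$.

Finally, $K_r=f(K_r)$ lies at distance $d(r)^2$ from $v$. So every $\gamma\in{\cal A}$ satisfies $d(r)^2\leq\max|\gamma-v|\leq4$, and Lemma \ref{winding} gives $\mu({\cal A}_{\rm odd})\leq\frac18\log(4/d(r)^2)$. \qedlem

For an open set $A\subset\C$, let $A^*$ be its circular symmetrization: for each $R>0$, the intersection of $A$ with the circle $|z|=R$ is replaced by the open arc of the same length centered at the point $R$. The set $A^*$ is open. We prove the next lemma by the classical method of polarization (compare \cite{bt,bs}).

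\begin{LEMMA}\label{sym}
Let $\nu$ be either $\Pb_0^t$, or the restriction of $\int_\C\Pb_z^t\,dA(z)$ to the loops contained in a closed disk centered at $0$. For all open sets $A$ and $B$,
$$\nu\{\gamma\mbox{ meets }A\mbox{ and }B\}\ \geq\ \nu\{\gamma\mbox{ meets }A^*\mbox{ and }-B^*\}.$$
\end{LEMMA}

\proof Sample the loop at the times $jt/2^n$, with $j\in\Z/2^n\Z$ (for $\Pb^t_0$, omit $j=0$). The four sets are open and the disk is closed, so by dominated convergence it is enough to prove the inequality for the sample.

Condition on the moduli of the sampled points. Their arguments $y_j\in\T$ then have a density proportional to
$$\prod_j\exp\bigl(c_j\cos(y_j-y_{j+1})\bigr),\qquad c_j\geq0.$$
Given measurable sets $A_j,B_j\subset\T$, let $Q$ be the probability that $y_j\in A_j$ for some $j$ and $y_k\in B_k$ for some $k$. We must show that $Q$ does not increase when each $A_j$ is replaced by the arc of the same length centered at $0$, and each $B_j$ by the arc of the same length centered at $\pi$.

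Consider a reflection $\sigma$ of $\T$ which exchanges two half-circles $H$ and $\sigma H$. Polarize the sets as follows. Whenever $A_j$ contains exactly one point of a pair $\{y,\sigma y\}$, replace it by the point of the pair lying in $H$. Do the same for $B_j$, with $\sigma H$ instead of $H$. We claim that this does not increase $Q$.

Condition further on the pairs $\{y_j,\sigma y_j\}$. What remains random is a sign $\epsilon_j$, equal to $+$ when $y_j\in H$. Since $\cos(y-y')\geq\cos(y-\sigma y')$ for $y,y'\in H$, each factor of the density has the form $e_j+e'_j{\bf 1}_{\epsilon_j=\epsilon_{j+1}}$ with $e_j,e_j'\geq0$. Expanding the product shows that the law of the signs is a mixture of laws of the following kind: the indices are partitioned into blocks, and each block receives an independent fair sign.

Fix such a partition. For a block $\beta$, let $S_\beta\subset\{+,-\}$ be the set of signs for which $y_j\in A_j$ for some $j\in\beta$. Define $T_\beta$ in the same way with the $B_j$. The probability we want is
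$$1-\prod_\beta\left(1-\frac{|S_\beta|}2\right)-\prod_\beta\left(1-\frac{|T_\beta|}2\right)+\prod_\beta\left(1-\frac{|S_\beta\cup T_\beta|}2\right).$$
Replace each singleton $S_\beta$ by $\{+\}$ and each singleton $T_\beta$ by $\{-\}$. The first two products are unchanged and the third does not increase. The sets of signs obtained after polarization are contained in these modified sets, which can only lower the probability further. This proves the claim.

Each $y_j$ is uniformly distributed, so $Q$ depends continuously on the sets for the distance in measure. We may thus assume that all the sets are unions of cells of a partition of $\T$ into $M$ equal arcs, with $M$ arbitrarily large. Choose $y_*$ within $1/M$ of $0$ and fixed by no reflection of the partition. Polarize repeatedly with respect to these reflections, always taking for $H$ the half-circle which contains $y_*$. Every step which changes a set increases
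$$\sum_j\int_{A_j}\cos(y-y_*)\,dy-\sum_j\int_{B_j}\cos(y-y_*)\,dy,$$
so the process stops. Any two cells are exchanged by one of the reflections. At the end, each $A_j$ therefore consists of the cells closest to $y_*$, and each $B_j$ of the cells farthest from $y_*$. These sets differ from the required arcs by $O(1/M)$ in measure. We conclude by letting $M\to\infty$. \qedlem

\section{The scaling ratio.}

Fix $r$, and set
$$x_0=\log d(r)+2,\qquad I=\,]x_0,-\log2[,\qquad L=|I|.$$
We assume that $x_0<-\log2$, since otherwise $d(r)\geq e^{-2}/2$ and Theorem \ref{general} is clear. For $x\in I$, let $\pi b(x)$ be the angular measure of the intersection of the interior of $K_r$ with the circle $|z|=e^x$. We have $b(x)>0$ because this interior is connected and $|z_*|=1/2$. We have $b(x)\leq1$ because $K_r$ and $-K_r$ are disjoint.

\begin{LEMMA}\label{lower}
We have $\displaystyle m(r)\geq\frac L6+\int_IG(b(x))\,dx-C$, where
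$$G(b)=\frac16\left(\frac1{1-\kappa}+\frac{b-\kappa}{(1-\kappa)^2}-\frac1{2-b}\right).$$
\end{LEMMA}

\proof Let $A$ be the part of the interior of $K_r$ where $\log|z|\in I$. Then
$$A^*=\{e^{x+iy}~|~x\in I,\ |y|<\pi b(x)/2\}.$$
By Lemma \ref{sym}, $m(r)$ is at least the mass of the loops in $\overline B(0,1/2)$ which meet both $A^*$ and $-A^*$. We count them according to their winding number around $0$.

The loops with non-zero winding number and $\max\log|\gamma|\in I$ have mass $L/6$. Almost every such loop which misses $A^*$ lies in $\C\setminus[e^{x_0},+\infty[$. The map $w\mapsto4e^{x_0}w/(1+w)^2$ sends $\D$ conformally onto this slit plane, and sends $B(0,1/6)$ into $B(0,e^{x_0})$. By conformal invariance and Lemma \ref{winding}, the loops which miss $A^*$ have mass at most $\frac16\log6$. The same holds for $-A^*$. So the loops with non-zero winding number contribute at least $L/6-C$.

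For the winding number zero, we use (\ref{cyl}). Let $\Pi=\int_0^\infty\Pb_0^t\,dt/(2\pi t^2)$. For a bridge $\xi+i\eta$, set
$$R=\frac{\max\eta-\min\eta}{\pi},\qquad S=\max\xi-\min\xi.$$
The range of a real Brownian bridge of duration $1$ has second moment $\pi^2/6$ (see \cite{f}). By scaling,
\begin{equation}\label{range}
\Pi(R>a)=\frac{\pi^2/6}{2\pi\cdot\pi^2a^2}=\frac1{12\pi a^2}.
\end{equation}
We only keep the bridges with $R>1-\kappa$. For these, $\int S\,d\Pi<\infty$: at large $t$ we integrate a multiple of $t^{-3/2}$, and at small $t$ the condition on $R$ has exponentially small probability.

Fix such a bridge, and let $u_+$ and $u_-$ be times at which $\eta$ is maximal and minimal. Fix $x$ such that $x+\xi$ stays in $I$, and set $b_\pm=b(x+\xi(u_\pm))$. The loop $\exp(x+\xi+i(y+\eta))$ meets $A^*$ as soon as
$$-\max\eta-\pi b_+/2<y<-\min\eta+\pi b_-/2.$$
This is an interval of length $\pi(R+\bar b)$, where $\bar b=(b_++b_-)/2$. The loop meets $-A^*$ when $y$ is in the translate of this interval by $\pi$. The set of $y\in\T$ satisfying both conditions has measure at least $2\pi\psi_R(\bar b)$, where
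$$\psi_R(b)=\min(R+b-1,1).$$
As $\psi_R$ is concave, this measure is at least $\pi\psi_R(b_+)+\pi\psi_R(b_-)$.

When $x$ runs through its admissible values, each of the points $x+\xi(u_\pm)$ runs through all of $I$ except a set of length at most $S$. Since $|\psi_R|\leq1$, the measure of the pairs $(x,y)$ for which the loop meets both sets is at least
$$2\pi\int_I\psi_R(b(x))\,dx-2\pi S.$$
We integrate this with respect to $\Pi$. By (\ref{range}), the law of $R$ is $dR/(6\pi R^3)$, and for $0\leq b\leq1$,
$$\frac13\int_{1-\kappa}^\infty\psi_R(b)\,\frac{dR}{R^3}
=\frac13\left(\frac1{1-\kappa}+\frac{b-1}{2(1-\kappa)^2}-\frac1{2(2-b)}\right)=G(b).$$
The lemma follows. \qedlem

We can now prove Theorem \ref{general}. Lemma \ref{key} says that $m(r)\leq L/2+C$. Together with Lemma \ref{lower}, this gives
\begin{equation}\label{mean}
\int_I\bigl(6G(b(x))-2\bigr)\,dx\leq C.
\end{equation}
Our choice of $\kappa$ means that $1/(1-\kappa)=\sqrt3+1$ and $1/(2-\kappa)=\sqrt3-1$. Therefore
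$$6G(b)-2=\left(1-\frac\kappa b\right)W(b),\qquad W(b)=(\sqrt3+1)^2\,b-(\sqrt3-1)\frac b{2-b}.$$
The function $W$ vanishes at $0$ and is increasing on $[0,1]$, as $W'\geq(\sqrt3+1)^2-2(\sqrt3-1)=6$. So $1-\kappa/b$ has the sign of $W(b)-W(\kappa)$, and
$$6G(b)-2\geq\left(1-\frac\kappa b\right)W(\kappa).$$
Inequality (\ref{mean}) becomes
\begin{equation}\label{harm}
L\leq\kappa\int_I\frac{dx}{b(x)}+C.
\end{equation}

It remains to bound this integral. Choose $w_0$ with $|w_0|=r$ and $|h(w_0)|=d(r)$. As $h$ omits $0$, Koebe's one-quarter theorem gives $|h'/h|\leq4/(1-r^2)$ on the circle $|w|=r$. Hence $\log|z|\leq x_0$ on the arc
$$E=\{h(w_0e^{iy})~|~|y|\leq1-r\}\subset\partial K_r.$$
The harmonic measure of $E$ in $K_r$, seen from $z_*$, is $(1-r)/\pi$.

Recall the Ahlfors--Beurling estimate \cite[Theorem IV.6.1]{gm}. If a base point in a Jordan domain is separated from a boundary arc by vertical cross-sections of length at most $\Theta(x)$, for $x$ in an interval $I$, then the harmonic measure of the arc is at most $\frac8\pi\exp(-\pi\int_Idx/\Theta(x))$. We apply it to the image of $K_r$ under a branch of the logarithm, with $\Theta=\pi b$, and get
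$$\int_I\frac{dx}{b(x)}\leq\log\frac8{1-r}.$$
With (\ref{harm}), this yields $d(r)\geq c(1-r)^\kappa$ for an absolute constant $c>0$. Theorem \ref{general} is proved.

\medskip
Assume next that $\theta$ is a quadratic irrational. Since $D$ is a quasi-disk, $h$ extends to a quasi-conformal homeomorphism of $\C$, and in particular it is quasi-symmetric. We normalize it by $h(1)=0$ and set
$$z_n=f^{q_n}(0)=h(\rho^{q_n}).$$
The points $\rho^{q_n}$ and $1-\ell_n$ are at comparable distances from $1$. So, for some $c'>0$ depending on $\theta$,
$$|z_n|\geq c'|h(1-\ell_n)|\geq c'c\,\ell_n^\kappa.$$
By (\ref{ratio}), $|z_n|^{s/n}\to|\lambda|$, while $\ell_n^{s/n}\to\alpha$. Hence $|\lambda|\geq\alpha^\kappa$, which is Theorem \ref{main}.

\medskip
For Corollary \ref{triangle}, let $\beta\pi$ be the angle of the triangle. Let $h(w)$ be the point of the bisector at a small distance $\varepsilon$ from the vertex. Comparing the hyperbolic metric of $D$ with that of the triangle, we get
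$$\log\frac1{1-|w|}\leq\frac1\beta\log\frac1\varepsilon+O(1).$$
By Theorem \ref{general}, $\varepsilon^{\kappa/\beta}=O(\varepsilon)$ as $\varepsilon\to0$. Thus $\beta\leq\kappa$.

\section{Bounds in terms of the period.}

We first give another consequence of Lemma \ref{key}. Set
$$s_r(z)=\dist(z,K_r)+\dist(z,-K_r).$$

\begin{LEMMA}\label{integral}
There is an absolute constant $C$ such that
$$\int_{B(0,1/4)}\frac{dA}{s_r^2}\leq24\log\frac1{d(r)}+C.$$
\end{LEMMA}

\proof Let $Y$ be a closed, connected, unbounded set at distance $a$ from a point $z$. We begin with a version of Beurling's projection theorem:
\begin{equation}\label{beur}
\Pb_z^t\{\gamma\cap Y=\emptyset\}\leq a\sqrt{8/(\pi t)}.
\end{equation}
We may assume that $z=0$ and $a>0$. Apply Lemma \ref{sym} with $B=\C$ and with $A$ a shrinking neighborhood of $Y$. This reduces us to the case $Y=[a,+\infty[$. The Bessel series for the Dirichlet heat kernel of a wedge \cite[Lemma 1]{bas}, taken with opening $2\pi$, then gives the probability as
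$$2e^{-x}\sum_{k\geq0}I_{k+1/2}(x),\qquad x=a^2/t.$$
This function vanishes at $0$. Since $2I_\nu'=I_{\nu-1}+I_{\nu+1}$, its derivative is
$$e^{-x}\bigl(I_{-1/2}(x)-I_{1/2}(x)\bigr)=\sqrt{2/(\pi x)}\;e^{-2x}.$$
So it is at most $\sqrt{8x/\pi}$, which proves (\ref{beur}).

Now take $Y=K_r\cup\{tz_*~|~t\geq1\}$. By (\ref{beur}), the bridge rooted at $z$ meets both $Y$ and $-Y$ with probability at least $1-e/\sqrt t$, where $e=\sqrt{8/\pi}\,s_r(z)$. We have
$$\int_{e^2}^\infty\left(1-\frac e{\sqrt t}\right)\frac{dt}{2\pi t^2}=\frac1{6\pi e^2}=\frac1{48\,s_r(z)^2}.$$
Integrate over $z\in B(0,1/4)$. The loops rooted there which leave $B(0,1/2)$ have a finite mass, independent of $\theta$ and $r$. Any other loop meeting $Y$ and $-Y$ meets $K_r$ and $-K_r$. So the integral in the lemma is at most $48\,m(r)+C$, and Lemma \ref{key} concludes. \qedlem

From now on $\theta$ is a quadratic irrational and $h(1)=0$. The signs $\lesssim$ and $\gtrsim$ hide constants which may depend on $\theta$ but not on $n$. Such constants do not affect the limit $|z_n|^{s/n}\to|\lambda|$.

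We will use the circle map induced by $f$ on the outside of $D$, as in \cite{dl,dli}. Let $\Hm$ be the lower half-plane and $\Psi:\Hm\to\C\setminus\overline D$ the universal covering, extended continuously to $\R$, with $\Psi(\zeta+1)=\Psi(\zeta)$ and $\Psi(0)=v$. Let $X$ be the increasing homeomorphism of $\R$ such that
$$X(0)=0\qquad\mbox{and}\qquad\Psi(X(t))=h(\rho e^{2i\pi t}).$$
It is quasi-symmetric because $D$ is a quasi-disk. Define $g:\R\to\R$ by $g(X(t))=X(t+\theta)$. This is a lift of $f|_{\partial D}$.

The map $f$ is injective on $\overline D$, so $\overline D\cap-\overline D=\{0\}$. The function
$$\widetilde\Psi=\sqrt{\Psi-v}$$
is a universal covering of $\C\setminus(\overline D\cup-\overline D)$, with $\widetilde\Psi(\zeta+1)=-\widetilde\Psi(\zeta)$. We choose its sign so that it maps $]0,1[$ into $\partial D$. It then maps $]-1,0[$ into $-\partial D$. On the half-disk $\Delta=\Hm\cap B(0,1/2)$, the maps $\widetilde\Psi$ and $-\widetilde\Psi$ are injective and have disjoint images.

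The inclusion of $\C\setminus(\overline D\cup-\overline D)$ in $\C\setminus\overline D$ induces an isomorphism of fundamental groups. So $\pm\widetilde\Psi$ lift through $\Psi$ to univalent maps $g_\pm:\Hm\to\Hm$. We choose these lifts so that $g_+=g^{-1}$ on $]0,1[$ and $g_-=g^{-1}$ on $]-1,0[$. By reflection and periodicity we obtain the following property.

\begin{itemize}
\item[$(*)$] If an open interval $T$ contains no integer, then $g^{-1}|_T$ extends to a univalent map from $(\C\setminus\R)\cup T$ into $(\C\setminus\R)\cup g^{-1}(T)$.
\end{itemize}

If $J\Subset T$ are intervals and $T',T''$ are the components of $T\setminus J$, set
$$\Cr(T,J)=\frac{|T|\,|J|}{|T'|\,|T''|}.$$
This is an increasing function of the hyperbolic length of $J$ in $(\C\setminus\R)\cup T$. By the Schwarz lemma, $g^{-1}$ does not increase it in the situation of $(*)$. The next lemma is an instance of the shortest interval argument used for critical circle maps \cite{h,sw}.

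\begin{LEMMA}\label{gap}
Let $y_n=\max\bigl(X(\ell_n),-X(-\ell_n)\bigr)$. Then $y_n\lesssim(3/4)^{n/2}$.
\end{LEMMA}

\proof Say that the points of $g^j(0)+\Z$ have index $j$. Let $V_k=\,]-u_k^-,u_k^+[$ be the largest open interval around $0$ which contains no other point of index $0\leq j<k$. The quantity $\Sigma_k=1/u_k^-+1/u_k^+$ is non-decreasing in $k$.

The points of index $0\leq j<q_{n+1}$ cut $\R$ into gaps. Let $J$ be a shortest gap, and $T$ the open interval formed by $J$ and its two neighbors. Then $\Cr(T,J)\leq3$. Let $i<i+k$ be the indices of the endpoints of $J$. Our points are ordered like an orbit of the rotation by $p_{n+1}/q_{n+1}$, so $k$ is $q_n$ or $q_{n+1}-q_n$. In both cases $q_{n-1}\leq k<q_{n+1}$.

For $0\leq l<i$, the interval $T$ contains no point of index $l$, so $g^{-l}(T)$ contains no integer. Therefore $\Cr(g^{-i}T,g^{-i}J)\leq3$. After an integer translation, $g^{-i}J$ joins $0$ to a point $e$ of index $k$, and $g^{-i}T\subset V_k$. Hence $\Cr(V_k,g^{-i}J)\leq3$. If for example $e>0$, this reads
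$$\frac1e-\frac1{u_k^+}\geq\frac13\,\Sigma_k.$$
So $\Sigma_{k+1}\geq\frac43\Sigma_k$, and the case $e<0$ is symmetric. It follows that $\Sigma_{q_{n+1}}\geq\frac43\Sigma_{q_{n-1}}$, and thus $\Sigma_{q_{n+1}}\gtrsim(4/3)^{n/2}$.

The interval $V_{q_{n+1}}$ contains $X(]-\ell_n,\ell_n[)$. So one of $X(\ell_n)$ and $-X(-\ell_n)$ is at most $2/\Sigma_{q_{n+1}}$. These two numbers are comparable because $X$ is quasi-symmetric. \qedlem

Let us prove the upper bound in Theorem \ref{period}. We first observe that
\begin{equation}\label{sep}
\dist(z,-\overline D)\gtrsim|z|\qquad\mbox{for }z\in\overline D.
\end{equation}
Indeed, let $z'\in\overline D$ satisfy $|z+z'|\leq|z|$. Then $|z|\leq|z-z'|\leq3|z|$. The map $f|_{\overline D}$ is quasi-symmetric, being conjugate by $h$ to a rotation. So
$$|z-z'|\,|z+z'|=|f(z)-f(z')|\gtrsim|f(z)-f(0)|=|z|^2,$$
which gives (\ref{sep}).

Fix $0<\varepsilon<1/2$. Take $r=1-\tau\ell_n$, where $\tau>0$ is small and independent of $n$, and set
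$$U(z)=\frac{\dist(z,K_r)}{s_r(z)}.$$
Then $U(-z)=1-U(z)$ and $|\nabla U|\leq1/s_r$. Let $w=e^{2i\pi t}$ with $\ell_n\leq|t|\leq1/2$. We have $|w-rw|\leq\tau|w-1|$. By quasi-symmetry, $|h(w)-h(rw)|/|h(w)|$ tends to $0$ with $\tau$, uniformly in $n$ and $t$. In view of (\ref{sep}), we can fix $\tau$ so that $U(h(w))\leq\varepsilon$ for all such $w$.

Choose $y_*<1/2$ so small that $|\widetilde\Psi|<1/4$ on $\Hm\cap B(0,y_*)$ and $|X^{-1}(\pm y_*)|\leq1/2$. For $y_n<y<y_*$, we then have
$$U(\widetilde\Psi(y))\leq\varepsilon\qquad\mbox{and}\qquad U(\widetilde\Psi(-y))\geq1-\varepsilon.$$
So the image under $\widetilde\Psi$ of the half-circle $\Hm\cap\{|\zeta|=y\}$ has length at least $1-2\varepsilon$ in the metric $|dz|/s_r(z)$. The same is true for $-\widetilde\Psi$. These two families of curves lie in disjoint parts of $B(0,1/4)$, and the length-area inequality gives
$$\int_{B(0,1/4)}\frac{dA}{s_r^2}\geq\frac{2(1-2\varepsilon)^2}{\pi}\log\frac{y_*}{y_n}.$$
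Every point of $r\overline\D$ is at distance at least $\tau\ell_n$ from $1$, so $d(r)\gtrsim|z_n|$ by quasi-symmetry. Lemmas \ref{integral} and \ref{gap} now yield
$$\frac{(1-2\varepsilon)^2}{\pi}\,n\log\frac43\leq24\log\frac1{|z_n|}+O(1).$$
We divide by $n$, let $n\to\infty$, and then let $\varepsilon\to0$. The result is $|\lambda|\leq(3/4)^{s/(24\pi)}$.

\medskip
For the lower bound we need the following theorem, which is used nowhere else in the paper. An arc of level $n$ is the image under $h$ of an arc of the unit circle of angle $2\pi\ell_n$.

\begin{THEO}{\sc Dudko and Lyubich (\cite{dl}, Theorem 1.1)}\label{DL}
There is an absolute constant $K$ with the following property. Let $\theta$ be of bounded type, let $J\subset\partial D$ be an arc of level $n$, and let $3J$ be its union with the two adjacent arcs of level $n$. Then the curves in $\widehat\C\setminus\overline D$ joining $J$ to $\partial D\setminus3J$ have extremal width at most $K$.
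\end{THEO}

Call $X([t,t+\ell_n])$ an interval of level $n$, and take $n$ large. Two adjacent intervals of level $n$ have lengths in ratio at most $A=e^{\pi K}$. To see this, apply Theorem \ref{DL} to the half-circles centered at their common endpoint. It follows that $F=g^{q_n}-p_n$ changes the length of any interval containing an interval of level $n$ by a factor between $1/(1+A)$ and $1+A$.

Let $\zeta_0=X(-\theta)$, which represents the critical point, and set
$$x_n=X(-\theta+\ell_n)-\zeta_0,\qquad a=Ax_n,\qquad a'=\frac{x_{n-1}}{2A(1+A)}.$$
We claim that $a'/a$ is bounded by an absolute constant. We may assume that $a'>a$.

The interval $X(]-\theta-\ell_{n-1},-\theta+\ell_{n-1}[)$ contains no point of index $0\leq j\leq q_n-2$. By $(*)$ and Koebe's distortion theorem, $g^{1-q_n}$ has absolutely bounded distortion on the interval $|\zeta-\zeta_0|\leq x_{n-1}/(2A)$. For $a\leq x\leq a'$, the map $F$ sends the segment from $\zeta_0$ to $\zeta_0\pm x$ into this interval, with the control on lengths noted above. Since $g=g^{1-q_n}\circ F+p_n$ and $g(\zeta_0)=0$, we obtain
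\begin{equation}\label{lin}
\log\frac{g(\zeta_0\pm a')}{g(\zeta_0\pm a)}\leq\log\frac{a'}a+C,
\end{equation}
with $C$ absolute.

On the other hand, the half-circles $\Hm\cap\{|\zeta-\zeta_0|=x\}$, for $a<x<a'$, form a family of extremal width $\Lambda=\frac1\pi\log(a'/a)$. Each of them begins in $g_+(\Delta)$ and ends in $g_-(\Delta)$, and these two domains are disjoint. Follow each half-circle until it first leaves $g_+(\Delta)$, and pull it back by $g_+$. We get curves in $\Delta$ from
$$[y,y']=g([\zeta_0+a,\zeta_0+a'])$$
to $\partial\Delta\,\setminus\,]0,1/2[$. They have length at least $\pi$ in the metric $|d\zeta|/|\zeta|$ restricted to $e^{-\pi}y<|\zeta|<e^\pi y'$. So their extremal width is at most $\frac1\pi\log(y'/y)+2$. By (\ref{lin}), this is at most $\Lambda+C'$ with $C'$ absolute. The same bound holds for the final arcs in $g_-(\Delta)$. The series law for extremal length gives
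$$\frac1\Lambda\geq\frac2{\Lambda+C'},$$
that is, $\Lambda\leq C'$. This proves the claim.

Thus there is an absolute constant $M$ such that $x_{n-1}\leq Mx_n$ for large $n$, and so $x_n\gtrsim M^{-n}$. Now $x_n$ is the harmonic measure, seen from infinity, of an arc of $\partial D$ of diameter $\lesssim|z_n|$. Beurling's projection theorem \cite[Section III.9]{gm} gives $x_n\lesssim|z_n|^{1/2}$. Hence $|\lambda|\geq M^{-2s}$, and any $\delta_1<M^{-2}$ will do. This completes the proof of Theorem \ref{period}.

\section{Questions.}

We have not determined the best exponent in Theorem \ref{main}. The value $\kappa$ is the one given by a straight sector, and Siegel disks are not sectors. The computations quoted in the introduction place the best exponent between $0.620$ and $\kappa$.

\vskip.4cm
\noindent{\bf Question 1:} {\em Does the golden mean maximize $\log|\lambda|/\log\alpha$ among quadratic irrationals?}
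\vskip.4cm

The constant $0.9962$ is probably far from optimal.

\vskip.4cm
\noindent{\bf Question 2:} {\em Does the golden mean also maximize $|\lambda|^{1/s}$?}
\vskip.4cm

Finally, our constant $\delta_1$ is not explicit, because it depends on the constant $K$ of Theorem \ref{DL}.

\vskip.4cm
\noindent{\bf Question 3:} {\em Can Lemma \ref{key} be localized at a single scale, so as to give explicit values of $K$ and $\delta_1$?}

\end{document}
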